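\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\nor}{\trianglelefteq}

\title{On the cokernel of the character map of the trivial source ring: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McHugh showed that the characters of trivial source modules span the ring of $p$-rational virtual characters when $p$ is odd. For $p=2$ he showed that the cokernel is annihilated by $2$, and he classified its fibered biset subfunctors. We derive these results from one Clifford-theoretic computation in quasi-elementary groups, without using Schur indices, the Ritter--Segal theorem, or rational $p$-biset functors.
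\end{abstract}

\section{Introduction}

The representation rings of a finite group $G$ are linked by character maps, and many induction theorems describe the images of these maps. The maps respect induction, restriction, inflation, deflation, and multiplication by suitable linear characters. Their cokernels are therefore \textit{fibered biset functors} in the sense of Boltje and Co\c{s}kun \cite{BC}, who built on the work of Bouc \cite{Bouc10}.

This note concerns one such cokernel. Let $(\K,\OO,k)$ be a $p$-modular system with $k$ algebraically closed. Write $\mu_{p'}$ for the group of complex roots of unity of order prime to $p$, put $K=\Q(\mu_{p'})$, and embed $K$ in $\K$. The \textit{trivial source ring} $T_{\OO}(G)$ is the split Grothendieck ring of the direct summands of finitely generated permutation $\OO G$-modules. Taking characters gives a map $\kappa_G:T_{\OO}(G)\to R_K(G)$ to the ring of virtual characters of $KG$-modules. Its cokernel obstructs the lifting of isotypies to $p$-permutation equivalences, and this led McHugh to the following result \cite[Theorem~1.1]{McH}.

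\begin{theorem}\label{thm:main}
Let $G$ be a finite group. For odd $p$ we have $\im(\kappa_G)=R_K(G)$. For $p=2$ the group $R_K(G)/\im(\kappa_G)$ is an $\F_2$-vector space of finite dimension.
\end{theorem}

\noindent McHugh also proved that for $p=2$ the nonzero subfunctors of $R_K/\im(\kappa)$ form a chain indexed by the generalized quaternion groups, and that membership in $\im(\kappa)$ is detected on $2$-elementary subgroups \cite[Theorem~5.8, Corollary~5.9]{McH}. We reprove these statements too, as Theorem \ref{thm:sub} and Corollary \ref{cor:detect}.

The only earlier proof known to us is that of \cite{McH}. It uses the induction theorems of Brauer and Witt--Berman, and Brauer's lemma on Schur indices over $K$, to show that $R_K$ is a quotient of a functor induced from $p$-groups. Theorem \ref{thm:main} then comes from the theorems of Roquette and Ritter--Segal. The subfunctors are found first on $2$-groups, by means of genetic bases and rational $p$-biset functors, and the answer is then carried over to all finite groups.

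We need none of these tools. Apart from basic character theory we quote two theorems, both also used in \cite{McH}: Dress's description of $\im(\kappa)$, which is part of the formulation of the problem, and Solomon's induction theorem. The work is done in Proposition \ref{prop:key}. It shows that a Galois class sum of a quasi-elementary group is a monomial character, a difference of two monomial characters, or a character obtained from a generalized quaternion subquotient. Theorem \ref{thm:main} follows at once, and Frobenius reciprocity gives the list of subfunctors.

The method has a long history over $\Q$. The reduction to groups whose abelian normal subgroups are cyclic is due to Roquette \cite{Roq}, and was developed for quasi-elementary groups by Hambleton, Taylor and Williams \cite{HTW}. Differences of two transitive permutation characters occur in the versions of the Ritter--Segal theorem \cite{Rit,Seg} given by Ford \cite{Ford} and Bouc \cite{Bouc01}. Closest to our argument is the work of Hambleton and Taylor \cite[Proposition~5.2]{HT}, continued by Bartel and Dokchitser \cite{BD}. There the obstruction to being a virtual permutation character is the failure of a cyclic normal subgroup to have a complement. Our point is that over $K$ the same reduction makes the $p'$-part of the cyclic subgroup central. Its $p$-part then has an abelian complement, except in the quaternion case. The formula (\ref{eq:rho}) that results is a twisted form of the one that ends the proof of \cite[Theorem~5.4]{McH}.

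\section{Characters and Galois Conjugacy}

All groups are finite. We write $\Irr(G)$ for the set of irreducible complex characters of $G$, $R_{\C}(G)$ for its $\Z$-span, and $[\ ,\ ]$ for the usual inner product. Let $\Gamma$ be the Galois group over $K$ of the field generated by all roots of unity. It fixes $\mu_{p'}$ and acts on the $p^a$-th roots of unity through the whole of $(\Z/p^a\Z)^\times$. For $\chi\in\Irr(G)$ let $\overline{\chi}$ be the sum of the $\Gamma$-orbit of $\chi$. Let $\overline{R}_K(G)$ be the group of $\Gamma$-fixed elements of $R_{\C}(G)$. Each $\theta\in\overline{R}_K(G)$ satisfies
\begin{equation}\label{eq:expand}
\theta=\sum_{\chi}[\theta,\chi]\,\overline{\chi},
\end{equation}
where $\chi$ runs over representatives of the $\Gamma$-orbits in $\Irr(G)$.

Let $M(G)$ be the $\Z$-span of the characters $\Ind_H^G(\phi)$, where $H\leq G$ and $\phi:H\to\mu_{p'}$ is a homomorphism. Dress's theorem \cite[Theorem~1]{Dress} gives the equality in
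\[
\im(\kappa_G)=M(G)\subseteq R_K(G)\subseteq\overline{R}_K(G),
\]
and the inclusions are clear. From now on we work only with $M(G)$.

The first lemma is the standard Galois version of Clifford's correspondence.

\begin{lemma}\label{lem:clifford}
Let $\chi\in\Irr(G)$ and $A\nor G$. Suppose that the irreducible constituents of $\Res_A^G(\chi)$ are not all $\Gamma$-conjugate. Then there are a proper subgroup $N<G$ and $\eta\in\Irr(N)$ with $\chi=\Ind_N^G(\eta)$ and $\overline{\chi}=\Ind_N^G(\overline{\eta})$.
\end{lemma}

\begin{proof}
Let $V$ afford $\chi$. For a $\Gamma$-orbit $\Lambda\subseteq\Irr(A)$ let $V_\Lambda$ be the sum of the corresponding $A$-isotypic components of $V$. The actions of $G$ and $\Gamma$ on $\Irr(A)$ commute, so $G$ permutes the nonzero $V_\Lambda$. It does so transitively, as $V$ is irreducible. Fix one of them. Its stabilizer $N$ is proper, and the character $\eta$ of $N$ that it affords induces $\chi$. In particular $\eta$ is irreducible, and every $\sigma\in\Gamma$ fixing $\eta$ fixes $\chi$. Conversely, $\eta$ is the part of $\Res_N^G(\chi)$ lying over the $\Gamma$-stable set $\Lambda$, so every $\sigma$ fixing $\chi$ fixes $\eta$. Induction is therefore a bijection between the two $\Gamma$-orbits.
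\end{proof}

For $n\geq3$ let
\[
Q_{2^n}=\gp{x,y\mid x^{2^{n-1}}=1,\ y^2=x^{2^{n-2}},\ yxy^{-1}=x^{-1}},
\]
and regard $Q_{2^n}$ as the subgroup $\gp{x^2,y}$ of $Q_{2^{n+1}}$. Every nontrivial subgroup of $Q_{2^n}$ contains $y^2$. The faithful irreducible characters of $Q_{2^n}$ are those induced from faithful linear characters of $\gp{x}$. They have degree $2$, and for $p=2$ they form one $\Gamma$-orbit. As in \cite[Lemma~2.3]{McH}, we denote their sum by $\gamma_n$.

\begin{lemma}\label{lem:quat}
Let $p=2$, let $Q=Q_{2^n}$, and let $\psi\in\Irr(Q)$ be faithful.
\begin{itemize}
\item[(a)] $2\gamma_n\in M(Q)$ and $\gamma_{n+1}=\Ind_{Q}^{Q_{2^{n+1}}}(\gamma_n)$.
\item[(b)] $[\theta,\psi]$ is even for every $\theta\in M(Q)$.
\item[(c)] $\gamma_n\in R_K(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The faithful part of the regular character is $2\gamma_n=\Ind_1^Q(1)-\Ind_{\gp{y^2}}^Q(1)$, which gives (a). The group $M(Q)$ is spanned by the characters $\Ind_H^Q(1)$. The multiplicity of $\psi$ in such a character is $2$ if $H=1$, and is $0$ otherwise because $y^2\in H$ acts as $-1$. This gives (b). Finally, if $\omega\in K$ is a primitive cube root of unity, then
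\[
x\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}\omega&\omega^2\\\omega^2&-\omega\end{pmatrix}
\]
is a representation affording $\gamma_3$. So (c) follows from (a).
\end{proof}

\section{Biset Functors}

This section only fixes language, and it is not needed for Theorem \ref{thm:main}. A subgroup $U\leq G\times H$ and a homomorphism $\phi:U\to\mu_{p'}$ determine a $(\C G,\C H)$-bimodule with character $\Ind_U^{G\times H}(\phi)$. Tensoring with it gives the map $u:R_{\C}(H)\to R_{\C}(G)$ with
\[
u(\theta)(g)=\frac{1}{|H|}\sum_{h\in H}\Ind_U^{G\times H}(\phi)(g,h)\,\theta(h).
\]
We call a $\Z$-linear combination of such maps an \textit{operation} from $H$ to $G$. These are the maps by which the $\mu_{p'}$-fibered biset category acts on characters \cite[Section~11B]{BC}. They are closed under composition. They include induction, restriction, inflation, deflation, transport along isomorphisms, and multiplication by homomorphisms to $\mu_{p'}$. The coefficients in the formula lie in $K$, so \textit{every operation commutes with $\Gamma$}.

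Both $R_K$ and $M=\im(\kappa)$ are stable under operations. We identify a \textit{subfunctor} of $R_K/\im(\kappa)$ with its preimage in $R_K$. It is thus a family $F$ of subgroups $M(G)\subseteq F(G)\subseteq R_K(G)$ that is stable under operations, and the zero subfunctor is $M$.

\section{Quasi-Elementary Groups}

A group is \textit{quasi-elementary} if it has the form $C\rtimes S$, where $S$ is a $q$-group for some prime $q$ and $C$ is cyclic of order prime to $q$. It is \textit{$q$-elementary} if the product is direct. Subgroups and quotients of quasi-elementary groups are quasi-elementary.

The next lemma is part of the classical description of the $p$-groups of normal rank one (see \cite{Roq}). We include the usual proof.

\begin{lemma}\label{lem:pgroup}
Let $S$ be a $p$-group whose abelian normal subgroups are cyclic, and let $X=\gp{x}\nor S$ satisfy $C_S(X)=X$. Then either $X$ has a complement of order at most $2$ in $S$, or $p=2$ and $S$ is generalized quaternion.
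\end{lemma}

\begin{proof}
Let $|X|=p^a$ and view $W=S/X$ as a subgroup of $\Aut(X)=(\Z/p^a\Z)^\times$. We may assume that $W\neq1$, so $a\geq2$. Put $z=x^{p^{a-1}}$. The units congruent to $1$ modulo $p$ (modulo $4$ if $p=2$) form a cyclic $p$-group $U$.

Suppose that $W\cap U\neq1$. Then $W$ contains $1+p^{a-1}$, so $yxy^{-1}=xz$ for some $y\in S$. Also $a\geq3$ if $p=2$, so in all cases $w=z^{p(p-1)/2}$ lies in $\gp{x^{p^2}}$. As $z$ commutes with $x$ and $y$, we have
\[
(x^iy^j)^p=(x^pw^j)^i\,y^{jp},
\]
and each $x^pw^j$ generates $\gp{x^p}$. Since $y^p\in C_X(y)=\gp{x^p}$, we can replace $y$ by some $x^iy$ so that $y^p=1$. The formula now shows that the solutions of $g^p=1$ in $\gp{x,y}$ form the subgroup $\gp{z,y}\cong C_p\times C_p$. But $\gp{x,y}\nor S$ because $W$ is abelian. So $\gp{z,y}\nor S$, a contradiction.

Hence $W\cap U=1$, which forces $p=2$ and $|W|=2$. Any $y\in S\smallsetminus X$ acts on $X$ by a unit congruent to $3$ modulo $4$, so $y^2\in C_X(y)=\gp{z}$. If some such $y$ has $y^2=1$, it generates a complement. Otherwise $(xy)^2=y^2=z$. Then $yxy^{-1}=x^{-1}$ and $S$ is generalized quaternion.
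\end{proof}

\begin{proposition}\label{prop:key}
Let $G$ be quasi-elementary and let $\chi\in\Irr(G)$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\overline{\chi}\in M(G)$.
\item[(b)] $p=2$, and there are a subgroup $H\leq G$, an epimorphism $\pi:H\to Q_{2^n}$, a homomorphism $\phi:H\to\mu_{2'}$ and a faithful $\psi\in\Irr(Q_{2^n})$ such that
\[
\chi=\Ind_H^G\bigl(\phi\cdot(\psi\circ\pi)\bigr)\qquad\text{and}\qquad
\overline{\chi}=\Ind_H^G\bigl(\phi\cdot(\gamma_n\circ\pi)\bigr).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|G|$. Both alternatives are preserved by inflation, and both pass from $\eta$ to $\chi$ in Lemma \ref{lem:clifford}. So we may assume that $\chi$ is faithful and that, for every abelian $A\nor G$, the constituents of $\Res_A^G(\chi)$ are $\Gamma$-conjugate. These constituents have a common kernel, which must be trivial. They also agree on the $p'$-part of $A$, which therefore acts by scalars. Thus \textit{every abelian normal subgroup of $G$ is cyclic, and its $p'$-part is central}.

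Write $G=C\rtimes S$ as in the definition, with $S$ a $q$-group. Let $A$ be maximal among the abelian normal subgroups containing $C$. Then $C_G(A)=A$. Otherwise $C_G(A)/A$ would contain a nontrivial central element $gA$ of the $q$-group $G/A$, and $\gp{A,g}$ would be abelian and normal. Fix a constituent $\lambda\in\Irr(A)$ of $\Res_A^G(\chi)$. It is faithful, so its inertia group is $C_G(A)=A$. Hence $\chi=\Ind_A^G(\lambda)$ is the only irreducible character of $G$ lying over $\lambda$.

Write $A=X\times Y$, where $X$ is a $p$-group and $Y$ is a central $p'$-subgroup. We claim that either (b) holds or
\[
G=X\rtimes L\quad\text{for some abelian subgroup }L\supseteq Y.
\]
If $q\neq p$, the $p'$-group $L=YS$ is a complement to $X$. The quotient $L/Y\cong G/A$ is a $p'$-subgroup of $\Aut(X)$, hence cyclic, and so $L$ is abelian. If $q=p$, then $G=Y\times S$ and Lemma \ref{lem:pgroup} applies to $X\nor S$. When $X$ has a complement $T$ of order at most $2$ in $S$, take $L=Y\times T$. When $S\cong Q_{2^n}$, we have $\chi=\lambda|_Y\times\psi$ with $\psi$ faithful, and (b) holds with $H=G$. This proves the claim.

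It remains to prove (a) when $L$ exists. If $X=1$, then $G=Y$ and $\overline{\chi}=\lambda\in M(G)$. Otherwise let $Z\leq X$ have order $p$. As $G/X$ is abelian, $\lambda|_Y$ extends to a homomorphism $\phi:G\to\mu_{p'}$ that is trivial on $X$. Put
\begin{equation}\label{eq:rho}
\rho=\Ind_L^G(\phi|_L)-\Ind_{ZL}^G(\phi|_{ZL})\in M(G).
\end{equation}
This is a genuine character, since $\phi|_{ZL}$ is a constituent of $\Ind_L^{ZL}(\phi|_L)$. By Mackey's formula,
\[
\Res_A^G(\rho)=\Ind_Y^A(\phi|_Y)-\Ind_{ZY}^A(\phi|_{ZY}).
\]
The right side is the sum of the linear characters of $A$ that agree with $\lambda$ on $Y$ and are faithful on $X$. That sum is $\overline{\lambda}$. So every irreducible constituent of $\rho$ lies over a $\Gamma$-conjugate of $\lambda$, and is therefore a $\Gamma$-conjugate of $\chi$. Since $\rho$ is $\Gamma$-fixed, $\rho=m\overline{\chi}$ for some integer $m\geq1$. Since $\lambda$ occurs once in $\Res_A^G(\rho)$, we have $m=1$.
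\end{proof}

\section{The Quotient $R_K/\im(\kappa)$ and Its Subfunctors}

Solomon's induction theorem \cite[Theorem~8.10]{Isaacs} states that for any group $G$ there are integers $a_E$ with $1_G=\sum_E a_E\Ind_E^G(1_E)$, where $E$ runs over the quasi-elementary subgroups of $G$. Multiplying by a virtual character $\theta$ gives
\begin{equation}\label{eq:solomon}
\theta=\sum_E a_E\Ind_E^G\Res_E^G(\theta).
\end{equation}

\begin{corollary}\label{cor:span}
Let $G$ be any group. If $p$ is odd, or if a Sylow $2$-subgroup of $G$ has no subquotient isomorphic to $Q_8$, then $\overline{R}_K(G)=M(G)$. In all cases $2\overline{R}_K(G)\subseteq M(G)$ and $\overline{R}_K(G)=R_K(G)$.
\end{corollary}

\begin{proof}
By (\ref{eq:solomon}), (\ref{eq:expand}) and Proposition \ref{prop:key}, the group $\overline{R}_K(G)$ is spanned by $M(G)$ and, when $p=2$, by characters $\Ind_H^G(\phi\cdot(\gamma_n\circ\pi))$ with $H,\phi,\pi$ as in \ref{prop:key}(b). By Lemma \ref{lem:quat}, such a character lies in $R_K(G)$ and its double lies in $M(G)$. If such a character exists, then a Sylow $2$-subgroup of $H$ maps onto $Q_{2^n}$, which contains $Q_8$.
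\end{proof}

Since $R_K(G)$ is finitely generated, this proves Theorem \ref{thm:main}. We turn to the subfunctors.

\begin{theorem}\label{thm:sub}
Let $p=2$, and for $n\geq3$ let $F_n$ be the subfunctor of $R_K/\im(\kappa)$ generated by $\gamma_n$. Then $F_3$ is the whole functor,
\[
F_3\supsetneq F_4\supsetneq F_5\supsetneq\cdots,
\]
and every nonzero subfunctor occurs in this chain.
\end{theorem}

\begin{proof}
The group $F_n(G)$ consists of the sums $\theta+u(\gamma_n)$, where $\theta\in M(G)$ and $u$ is an operation from $Q_{2^n}$ to $G$. Lemma \ref{lem:quat}(a) gives $F_{n+1}\subseteq F_n$.

To see that the inclusion is strict, let $\zeta$ be a primitive $2^n$-th root of unity and choose $\sigma\in\Gamma$ with $\sigma(\zeta)=\zeta^{1+2^{n-1}}=-\zeta$. Then $\sigma$ fixes all characters of $Q_{2^n}$, and $\sigma^2$ fixes all characters of $Q_{2^{n+1}}$. A faithful irreducible character of $Q_{2^{n+1}}$ takes at $x$ a value $\zeta^j+\zeta^{-j}\neq0$ with $j$ odd, so it is moved by $\sigma$. Hence $\gamma_{n+1}=\beta+{}^\sigma\beta$ for some character $\beta$. For any operation $u$ from $Q_{2^{n+1}}$ to $Q_{2^n}$ we get
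\[
u(\gamma_{n+1})=u(\beta)+{}^\sigma u(\beta)=2u(\beta).
\]
With Lemma \ref{lem:quat}(b), this shows that faithful irreducible characters have even multiplicity in every element of $F_{n+1}(Q_{2^n})$. So $\gamma_n\notin F_{n+1}(Q_{2^n})$.

Next, for $\xi\in R_K(Q_{2^n})$ and faithful $\psi\in\Irr(Q_{2^n})$ we have
\begin{equation}\label{eq:parity}
\xi\equiv[\xi,\psi]\,\gamma_n\pmod{M(Q_{2^n})}.
\end{equation}
Indeed, the difference is inflated from the dihedral group $Q_{2^n}/\gp{y^2}$. That group has no subquotient $Q_8$, so Corollary \ref{cor:span} applies to it.

Now let $F$ be any subfunctor. Put $I=\{n:\gamma_n\in F(Q_{2^n})\}$ and $F'=M+\sum_{n\in I}F_n\subseteq F$. We show that every $\theta\in F(G)$ lies in $F'(G)$. By (\ref{eq:solomon}) we may assume that $G$ is quasi-elementary. Consider a term $[\theta,\chi]\overline{\chi}$ of (\ref{eq:expand}) that is not in $M(G)$. Then $[\theta,\chi]$ is odd by Corollary \ref{cor:span}, and $\chi$ is as in Proposition \ref{prop:key}(b). Let $\xi\in F(Q_{2^n})$ be the deflation of $\phi^{-1}\Res_H^G(\theta)$ along $\pi$. By Frobenius reciprocity,
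\[
[\xi,\psi]=\bigl[\theta,\Ind_H^G(\phi\cdot(\psi\circ\pi))\bigr]=[\theta,\chi].
\]
This number is odd, so $\xi\equiv\gamma_n$ modulo $M(Q_{2^n})$ by (\ref{eq:parity}) and Lemma \ref{lem:quat}(a). Hence $n\in I$, and $\overline{\chi}\in F_n(G)\subseteq F'(G)$. Thus all terms of (\ref{eq:expand}) lie in $F'(G)$, and $F=F'$.

It follows that $F=M$ if $I$ is empty, and $F=F_{\min I}$ otherwise. Taking $F=R_K$ shows that $F_3$ is the whole functor.
\end{proof}

\begin{corollary}\label{cor:detect}
A virtual character $\theta\in R_K(G)$ lies in $\im(\kappa_G)$ if and only if $\Res_H^G(\theta)\in\im(\kappa_H)$ for every $2$-elementary subgroup $H\leq G$ that has $Q_8$ as a subquotient.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency we may assume, by induction, that $\Res_H^G(\theta)\in M(H)$ for all $H<G$. By (\ref{eq:solomon}) and Corollary \ref{cor:span} we may also assume that $p=2$ and that $G=C\rtimes S$ is quasi-elementary with $Q_8$ as a subquotient. Then $S$ is a $2$-group. Put $D=[C,S]$. If $D=1$, the hypothesis applies to $H=G$.

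Otherwise coprime action gives $G=D\rtimes L$ with $L=C_C(S)\times S<G$, and $D=[D,S]$. So $L$ fixes no nontrivial $\lambda\in\Irr(D)$. The space of functions on $G/L\cong D$ has basis $\Irr(D)$, and $G$ permutes the lines $\C\lambda$. The stabilizer of each line acts on it by a character of odd order, and is proper if $\lambda\neq1$. Therefore $\Ind_L^G(1)=1_G+\sum_i\Ind_{H_i}^G(\phi_i)$ with $H_i<G$ and $\phi_i:H_i\to\mu_{2'}$. Multiplying by $\theta$ shows that $\theta\in M(G)$.
\end{proof}

\end{document}
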